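\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\OO{\mathrm{O}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Kl{\mathrm{Kl}}
\newcommand\pr{\mathrm{pr}}
\newcommand\C{\mathbb{C}}
\newcommand\m{\mathbf{m}}
\newcommand\n{\mathbf{n}}
\newcommand\bv{\mathbf{v}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
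\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\tp{{}^t\!}

\title[Relative character identities in arbitrary rank]{Relative Character Identities and Transfer\\ in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

This paper grew out of a question left open by Gan and Wan in \cite{GW}, and out of the wish to take their results beyond rank one. We first recall the setting.

Let $X$ be a spherical variety over a local field $F$, and let $G_X$ be a group whose dual group is that of $X$. In the program of Sakellaridis and Venkatesh \cite{SV,S2}, one compares $X$ with the Whittaker variety $(N,\psi)\backslash G_X$, and hopes to find:
\begin{itemize}
\item[(a)] a correspondence between test functions on $X$ and suitable test functions on $(N,\psi)\backslash G_X$, which is bijective on spaces of orbital integrals and satisfies a fundamental lemma;
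\item[(b)] an identity between the relative characters of corresponding test functions;
\item[(c)] an explicit integral transform relating their orbital integrals.
\end{itemize}
In rank one, Sakellaridis \cite{S2} found the transform and proved that it is bijective. For the hyperboloid $\OO_{d-1}\backslash\OO_d$, Gan and Wan defined the correspondence by means of the Weil representation. Their main local theorem \cite[Thm.~9.1]{GW} says that corresponding functions satisfy (b) for tempered representations. They obtained a surjective map on coinvariants, and asked a question \cite[\S8.3]{GW} whose positive answer would make it an isomorphism. Z.~Li \cite{LiZ} has since used the Weil representation to prove the fundamental lemma for all rank one varieties of classical type.

The hyperboloid is the case $n=1$ of a family of varieties of arbitrary rank $n$. These are the Bessel models
\[ X=(H,\chi)\backslash \OO(V),\qquad H=\OO_{d-2n+1}\ltimes(\text{unipotent}),\qquad d=\dim V\ge 2n+1, \]
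attached to the hook partitions $[2n-1,1^{d-2n+1}]$. Here $G_X$ is $\Sp_{2n}$ or $\Mp_{2n}$, according as $d$ is even or odd. We establish (a), (b) and (c) for the whole family, and show that they determine one another. Let $F$ be any local field of characteristic $0$, let $f$ be a test function on the Whittaker variety and let $\phi$ be one on $X$. We prove the following.
\begin{itemize}
\item If $f$ and $\phi$ correspond, then $\cB_\sigma(f)=\cB_{\theta(\sigma)}(\phi)$ for every tempered $\sigma$. For $p$-adic $F$ the converse holds as well (Theorem \ref{T:main}).
\item These identities hold if and only if the normalized regular orbital integrals satisfy
\[ \cI(f)(t)=\int\!\cdots\!\int \cI(\phi)(a)\,\psi\Big(\sum_{i=1}^n a_it_i+\sum_{i=1}^{n-1}\frac{1}{a_it_{i+1}}\Big)\,da_n\cdots da_1 \]
in $L^2(F^n)$. This transform is a bijection between the two spaces of orbital integrals (Theorems \ref{T:geom} and \ref{T:equiv}).
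\item For $p$-adic $F$, the transfer is an isomorphism on coinvariants (Theorem \ref{T:iso}). For $n=1$ this answers the question of Gan and Wan. It also yields a character identity for every irreducible representation of $\OO(V)$, unitary or not (Corollary \ref{C:all}).
\item For $p$-adic $F$, both the regular orbital integrals and the Plancherel relative characters of $X$ are dense among the $(H,\chi)$-equivariant distributions (Corollary \ref{C:dense}).
\end{itemize}
The transform above is the one that Jacquet \cite{J} found for Kloosterman integrals on $n\times n$ matrices. So the Fourier transform of the rank one theory is replaced by the Hankel transform of the standard $L$-function of $\GL_n$.

Several ingredients are already known for this family. The smooth transfer of periods is due to Gomez and Zhu \cite{GZ}. The Plancherel decomposition of $L^2(X)$ and its unramified density were obtained by Gan and Wang \cite{GWa}, for split even orthogonal groups over $p$-adic fields of odd residual characteristic. In \S\ref{S:periods} we reprove what we need of these results, over all $F$. The use of theta correspondence for relative character identities goes back to Mao--Rallis \cite{MR} and Baruch--Lapid--Mao \cite{BLM}; the latter paper compares the Whittaker models of $\SO_{2n+1}$ and $\Mp_{2n}$, locally for square-integrable representations. For $d=2n+1$, the periods considered here were related by Furusawa and Morimoto \cite{FM}. We also adapt Beuzart-Plessis' local Kuznetsov formula \cite{BP2}. To our knowledge, the four results above are new for $n\ge2$, and the converse in the first is new even for $n=1$.

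The paper is arranged as follows. In \S2 and \S3 we collect the necessary facts on Whittaker integrals and theta correspondence, and in \S4 we decompose $L^2(X)$. The transfer is defined in \S5, where we make the basic observation that every test function on the Whittaker side is a Whittaker average of matrix coefficients of the Weil representation. The character identities follow in \S6. In \S7 we compute the transfer on orbital integrals, and end by saying what remains open.

\section{\bf Basic Plancherel Theorems}

\subsection{\bf Notation}
Let $F$ be a local field of characteristic $0$, with a nontrivial additive character $\psi$ and the self-dual measure. When $F$ is $p$-adic, all linear maps of smooth representations count as continuous. Fix $n\ge1$ and $d\ge 2n+1$. Let $G=\Sp_{2n}(F)$ if $d$ is even, and $G=\Mp_{2n}(F)$ if $d$ is odd. In the second case, representations and test functions are genuine, and integrals are taken over $\Sp_{2n}(F)$.

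Write $T$ and $Z$ for the diagonal and upper unipotent subgroups of $\GL_n(F)$, and $\Sym$ for the symmetric $n\times n$ matrices. Put
\[ \m(a)=\begin{pmatrix}a&\\&\tp a^{-1}\end{pmatrix},\qquad \n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad w=\begin{pmatrix}&1\\-1&\end{pmatrix},\qquad g_t=\m(t)w, \]
with fixed measurable lifts to $G$. The maximal unipotent subgroup $N=\m(Z)\n(\Sym)$ lifts uniquely. It has the generic character
\[ \psi_N(\m(z)\n(b))=\psi_Z(z)\psi(b_{nn}),\qquad \psi_Z(z)=\psi(z_{12}+\dots+z_{n-1,n}). \]
The modulus character is $\delta(t)=\prod|t_i|^{2(n-i+1)}$. We use the Haar measure $du_1\,\delta(t)^{-1}d^\times t\,du_2$ on the elements $u_1g_tu_2$ of the big cell, and let $\mu$ be the resulting Plancherel measure. Let $K$ be the standard maximal compact subgroup.

Let $N'=[N,N]$. The coordinates $z_{12},\dots,z_{n-1,n},b_{nn}$ identify $N/N'$ with $F^n$. Its characters are $\psi_\xi$ for $\xi\in F^n$, with $\psi_N=\psi_{\mathbf 1}$. For $s\in T$ we have $\psi_N(\m(s)u\m(s)^{-1})=\psi_{\xi(s)}(u)$, where
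\[ \xi(s)=(s_1/s_2,\dots,s_{n-1}/s_n,s_n^2). \]
Note that $s\mapsto\xi(s)$ is a local isomorphism. For an $N$-module $M$, we write $M(N,\psi_N)$ for the span of the vectors $ux-\psi_N(u)x$, and $M_{N,\psi_N}$ for the quotient. The same notation is used for other groups.

\subsection{\bf Regularized integrals}
Let $\tau$ be a tempered unitary representation of $G$, possibly reducible. For smooth vectors one has $|\langle\tau(g)v,v'\rangle|\le\Xi(g)\|v\|_*\|v'\|_*$, where $\Xi$ is Harish-Chandra's function \cite{CHH,Sun}. Here $\|\cdot\|_*$ is a Sobolev norm if $F$ is archimedean. If $F$ is $p$-adic, then on the vectors fixed by a given compact open subgroup it is a multiple of the Hilbert norm. We also have (\cite[\S6.3]{SV}, \cite[\S2.1]{BP2})
\begin{equation}\label{E:Xi} \int_{N'}\Xi(u')\,du'<\infty. \end{equation}
Hence $P_{v,v'}(u)=\int_{N'}\langle\tau(uu')v,v'\rangle\,du'$ is a continuous function on $N/N'$. The next lemma recasts the regularization of \cite[\S6.3]{SV} and \cite{LM}.

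\begin{lem}\label{L:reg}
One has $P_{v,v'}(u)=\int\psi_\xi(u)\,d\nu_{v,v'}(\xi)$ for a finite measure $\nu_{v,v'}$ on $F^n$, which has a smooth density on $(F^\times)^n$. Let $\cL(v,v')=\cL_\tau(v,v')$ be the value of this density at $\mathbf 1$.
\begin{itemize}
\item[(i)] $\cL$ is a continuous positive semidefinite Hermitian form, and $\cL(\tau(u)v,v')=\psi_N(u)\cL(v,v')$. It equals $\int_N\langle\tau(u)v,v'\rangle\psi_N(u)^{-1}du$ whenever this converges absolutely.
\item[(ii)] The formation of $\cL$ commutes with direct integrals.
\item[(iii)] Let $F$ be $p$-adic. For a compact open subgroup $N_1\subset N$, put $e_\psi=\mathrm{vol}(N_1)^{-1}\int_{N_1}\psi_N(u)^{-1}\tau(u)\,du$. If $N_1$ is large enough, depending on $v$, then $\cL(v,v)=\mathrm{vol}(N_1)\|e_\psi v\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
An integrable positive definite function on the nilpotent group $N'$ has nonnegative integral. So $P_{v,v}$ is positive definite. Bochner's theorem and polarization give $\nu_{v,v'}$, of total mass $O(\|v\|_*\|v'\|_*)$.

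Replacing $(v,v')$ by $(\m(s)v,\m(s)v')$ translates this measure by $\xi(s)^{-1}$ on $(F^\times)^n$ and multiplies it by a character of $s$. In the $p$-adic case, the measure is therefore locally invariant under translations. In the archimedean case, all its derivatives on $(F^\times)^n$ are again measures. In both cases it has a smooth density, whose derivatives near $\mathbf 1$ are bounded by Sobolev norms of $v$ and $v'$, uniformly in $\tau$. This gives (i), and (ii) follows by Fubini's theorem.

For (iii), let $v$ be fixed by the compact open subgroup $K_0$. By \cite[Prop.~2.3]{LM} (see \S2.6 there for $\Mp_{2n}$), there is $N_1$, depending only on $K_0$, such that for irreducible $\tau$ the integral $\int_{N_2}\langle\tau(u)v,v\rangle\psi_N(u)^{-1}du$ is the same for all compact open subgroups $N_2\supset N_1$. By disintegration this holds for every $\tau$. Enlarge $N_1$ so that the density is constant on $\mathbf 1+(N_1N'/N')^\perp$. Then $\cL(v,v)$ is the absolutely convergent integral over $N_1N'$. Exhausting $N_1N'$ by compact open subgroups, we see that it is the integral over $N_1$.
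\end{proof}

\subsection{\bf The Whittaker--Plancherel theorem}
From now on $\sigma$ denotes an irreducible tempered representation of $G$. By uniqueness of Whittaker models (\cite{Sz} for $p$-adic $\Mp_{2n}$), we can write $\cL_\sigma(v,v')=\ell_\sigma(v)\overline{\ell_\sigma(v')}$, with $\ell_\sigma=0$ if $\sigma$ is not generic. The functions $g\mapsto\ell_\sigma(gv)$ are tempered, so they pair with the Harish-Chandra--Schwartz space $\cC(N,\psi_N\backslash G)$; see \cite[\S2.14]{BP1} and \cite[\S3.2]{GW}. For $f$ in this space, define $\alpha_\sigma(f)\in\sigma$ and the relative character $\cB_\sigma$ by
\[ \langle\alpha_\sigma(f),v\rangle=\int_{N\backslash G}f(g)\overline{\ell_\sigma(gv)}\,dg,\qquad \cB_\sigma(f)=\ell_\sigma(\alpha_\sigma(f)). \]

For $c$ in the Harish-Chandra--Schwartz space $\cC(G)$, the function $c_N(g)=\int_Nc(ug)\psi_N(u)^{-1}du$ lies in $\cC(N,\psi_N\backslash G)$. Unfolding gives $\langle\alpha_\sigma(c_N),v\rangle=\overline{\ell_\sigma(\sigma(\bar c)v)}$, so that
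\begin{equation}\label{E:Bc} \cB_\sigma(c_N)=\sum_v\ell_\sigma(v)\overline{\ell_\sigma(\sigma(\bar c)v)}. \end{equation}
Such sums always run over an orthonormal basis of $K$-isotypic vectors. Regarding $\bar c$ as a vector of the left regular representation, Lemma \ref{L:reg}(i) gives
\begin{equation}\label{E:left} \cL(\bar c,\bar c)=\|c_N\|^2_{N\backslash G}. \end{equation}

\begin{prop}\label{P:WP}
Let $f=c_N$, viewed in the tempered representation $L^2(N,\psi_N\backslash G)$. Then
\begin{equation}\label{E:spec} \cL(f,f)=\int|\cB_\sigma(f)|^2\,d\mu(\sigma). \end{equation}
If $\cB_\sigma(f)=0$ for almost all $\sigma$, then $\cB_\sigma(f)=0$ for all $\sigma$. If moreover $F$ is $p$-adic, then $e_\psi f=0$ for large $N_1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:reg}(ii) to \eqref{E:left} and Harish-Chandra's decomposition of $L^2(G)$ (\cite{W,Wa}, and \cite{LiW} for $p$-adic covers). This gives the Whittaker--Plancherel formula
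\[ \|f\|^2=\int\sum_v|\ell_\sigma(\sigma(\bar c)v)|^2\,d\mu(\sigma)=\int\|\alpha_\sigma(f)\|^2\,d\mu(\sigma). \]
A second application of Lemma \ref{L:reg}(ii) gives \eqref{E:spec}.

Suppose that \eqref{E:spec} vanishes. If $F$ is $p$-adic, then $e_\psi f=0$ by Lemma \ref{L:reg}(iii), and so $\cB_\sigma(f)=\cB_\sigma(e_\psi f)=0$. If $F$ is archimedean, we argue as in \cite[\S2.14]{BP1}. A given generic $\sigma$ is a summand of $\tau_0$, where $\tau_\lambda$ is a family unitarily induced from discrete series. It is the only generic summand \cite[Ch.~15]{Wa}. The sum $\sum_v\cL_{\tau_\lambda}(v,\tau_\lambda(\bar c)v)$ is continuous in $\lambda$, by dominated convergence and the uniform bounds in the proof of Lemma \ref{L:reg}. It vanishes for almost all $\lambda$, since almost every $\tau_\lambda$ is irreducible and has positive Plancherel density. Its value at $\lambda=0$ is $\cB_\sigma(f)$.
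\end{proof}

\section{\bf Theta Correspondence}

\subsection{\bf Weil representation}
Let $V$ be a nondegenerate quadratic space of dimension $d$, with bilinear form $(\ ,\ )$ and the self-dual measure. For $x=(x_1,\dots,x_n)\in V^n$, put $Q(x)=\frac12((x_i,x_j))\in\Sym$. The Weil representation of $G\times\OO(V)$ on the Schwartz space $\Omega=S(V^n)$ is given by $h\Phi(x)=\Phi(h^{-1}x)$ and
\begin{align*}
\n(b)\Phi(x)&=\psi(\tr bQ(x))\Phi(x),\qquad \m(a)\Phi(x)=\epsilon(a)|\det a|^{d/2}\Phi(xa),\\
g_t\Phi(x)&=\gamma(t)|\det t|^{d/2}\widehat\Phi(xt),\qquad \widehat\Phi(x)=\int\Phi(y)\psi\big(\textstyle\sum_i(x_i,y_i)\big)\,dy.
\end{align*}
Here $\epsilon(a)$ and $\gamma(t)$ are roots of unity, and $\epsilon=1$ on $Z$.

Put $c_{\Phi_1,\Phi_2}(g)=\langle g\Phi_1,\Phi_2\rangle$. On $K\m(t)K$ with $|t_1|\le\dots\le|t_n|\le1$, this function is bounded by a multiple of $|\det t|^{d/2}\le\delta(t)^{1/2}|\det t|^{1/2}$. Hence $c_{\Phi_1,\Phi_2}\in\cC(G)$, continuously in $\Phi_1$ and $\Phi_2$. In particular $\Omega$ is a tempered representation of $G$.

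\subsection{\bf Two known results}
The first is the $L^2$-theta correspondence; see \cite{S1} and \cite[\S5]{GW}. Its irreducibility assertion rests on Howe duality \cite{Ho,GT}; see also \cite{He}.

\begin{prop}\label{P:theta}
The formula
\[ \langle[\Phi_1,v_1],[\Phi_2,v_2]\rangle=\int_Gc_{\Phi_1,\Phi_2}(g)\overline{\langle\sigma(g)v_1,v_2\rangle}\,dg \]
defines a positive semidefinite form on $\Omega\otimes\bar\sigma$, where $[\Phi,v]$ is the class of $\Phi\otimes v$. The associated unitary representation $\theta(\sigma)$ of $\OO(V)$ is either zero or the irreducible theta lift of $\sigma$. The maps $\theta_\sigma(\Phi)=\sum_vv\otimes[\Phi,v]$ from $\Omega$ to $\sigma\widehat\otimes\theta(\sigma)$ are continuous and equivariant, and
\[ \langle\Phi_1,\Phi_2\rangle=\int\langle\theta_\sigma(\Phi_1),\theta_\sigma(\Phi_2)\rangle\,d\mu(\sigma). \]
\end{prop}

The second is a form of Rallis' theorem on coinvariants.

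\begin{prop}\label{P:Rallis}
Let $F$ be $p$-adic. If $c_{\Phi_1,\Phi_2}=0$, then every $\OO(V)$-invariant sesquilinear form on $\Omega$ vanishes on $(\Phi_1,\Phi_2)$.
\end{prop}

\begin{proof}
The space $\Omega\otimes\overline\Omega$ is the Weil representation of the doubled group, of rank $2n$. By \cite[Thm.~II.1.1]{R2} (see also \cite[Ch.~3]{MVW}), the formation of Siegel--Weil sections embeds its $\OO(V)$-coinvariants in a degenerate principal series. The section attached to $\Phi_1\otimes\overline{\Phi_2}$ restricts to $c_{\Phi_1,\Phi_2}$ on $G\times1$. The image of $G\times 1$ in the flag variety is dense, so this section is zero.
\end{proof}

\section{\bf Periods}\label{S:periods}

\subsection{\bf The variety $X$}
Let $E=\mathrm{diag}(0,\dots,0,1)$, and let $\widetilde X$ be the set of linearly independent $x\in V^n$ with $Q(x)=E$. We assume that $\widetilde X$ is nonempty, and fix $\bv=(\bv_1,\dots,\bv_n)\in\widetilde X$. The group $Z$ acts freely on $\widetilde X$ on the right, with closed orbits in $V^n$, and $\OO(V)$ acts transitively by Witt's theorem. Set
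\[ X=\widetilde X/Z\cong H\backslash\OO(V),\qquad H=\{h: h\bv=\bv z(h)\text{ for some }z(h)\in Z\},\qquad \chi(h)=\psi_Z(z(h))^{-1}. \]
Then $H$ is the semidirect product of $\OO_{d-2n+1}$ with the unipotent radical of the stabilizer of the isotropic flag defined by $\bv_1,\dots,\bv_{n-1}$, and $\chi$ is the Bessel character. For $n=1$, the variety $X$ is the hyperboloid of \cite{GW}.

By a function on $X$ we mean a function on $\widetilde X$ with $\phi(xz)=\psi_Z(z)\phi(x)$. Writing $\phi(h)=\phi(h^{-1}\bv)$, this is the same as a left $(H,\chi)$-equivariant function on $\OO(V)$.

The map $Q$ is submersive on the open set of independent tuples. We give $\widetilde X$ the quotient of the measure on $V^n$ by the measure on $\Sym$ dual to $db$ under $\psi(\tr bY)$. We give $X$ the further quotient by $dz$, and choose Haar measures on $H$ and $\OO(V)$ accordingly.

The functional
\[ \Lambda(\Phi)=\int_Z\Phi(\bv z)\psi_Z(z)^{-1}dz \]
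is equivariant for $(N,\psi_N)$ and for $(H,\chi)$. It gives two maps
\[ p(\Phi)(g)=\Lambda(g\Phi)\quad(g\in G),\qquad q(\Phi)(h)=\Lambda(h\Phi)\quad(h\in\OO(V)). \]
Thus $q(\Phi)(x)=\int_Z\Phi(xz)\psi_Z(z)^{-1}dz$. Put $S(X)=q(\Omega)$. Let $\Omega^\circ$ be the space of smooth functions with compact support in the set of independent tuples. Clearly $q(\Omega^\circ)=C_c^\infty(X)$.

\begin{lem}\label{L:supp}
The subspace $\Omega^\circ+\Omega(N,\psi_N)$ is dense in $\Omega$. If $F$ is $p$-adic, it equals $\Omega$, and so $S(X)=C_c^\infty(X)$.
\end{lem}

\begin{proof}
Let $D$ be a continuous $(N,\psi_N)$-equivariant functional that kills $\Omega^\circ$. We must show that $D=0$. The distribution $D$ is supported on dependent tuples with $Q(x)=E$. For such a tuple, $x_n$ is anisotropic and orthogonal to the other $x_i$. Hence $\omega_{n-1}(x)=0$, where $\omega_k(x)=x_1\wedge\dots\wedge x_k$ and $\omega_0=1$. Each $\omega_k$ is $Z$-invariant. We descend on $k$, for $1\le k\le n-1$.

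Let $F$ be $p$-adic, and let $D$ be supported on $\{\omega_k=0\}$. Take $\Phi$ supported in $\{\omega_{k-1}\neq0\}$. On the compact set $\mathrm{supp}\,\Phi\cap\{\omega_k=0\}$ we can write $x_k=\sum_{i<k}c_i(x)x_i$ with $c_i$ continuous. Fix $s$ with $\psi(s)\ne1$. The element $z_x\in Z$ which adds $s(x_k-\sum c_i(x)x_i)$ to $x_{k+1}$ fixes $x$, and $\psi_Z(z_x)=\psi(s)$. All the $z_x$ lie in one compact open subgroup of $Z$. The $\psi_Z^{-1}$-average of $\Phi$ over this subgroup vanishes on $\{\omega_k=0\}$, so $D(\Phi)=0$. Hence $D$ is supported on $\{\omega_{k-1}=0\}$, and eventually $D=0$.

Let $F$ be archimedean, and suppose $D\neq0$. Since $D$ has finite order, it is killed by all monomials of large degree in the coordinates of $\omega_{n-1}$. Multiplying by a suitable monomial, we may assume that $D\ne0$ and $\omega_{n-1}D=0$. Let $\partial_{ij}$ be the derivative in $x_j$ along the vector $x_i$, taken holomorphically if $F=\C$. For $i<j$, equivariance gives $D\circ\partial_{ij}=c\,\delta_{j,i+1}D$ with $c\ne0$.

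Suppose that $\omega_kD=0$. Contracting $\omega_k$ with $k-1$ coordinate forms on $V$ gives a vector $\sum_{i\le k}\Delta_ix_i$ whose coordinates kill $D$. The $\Delta_i$ do not involve $x_{k+1}$, and $\pm\Delta_k$ is an arbitrary coordinate of $\omega_{k-1}$. Therefore
\[ 0=D\Big(\sum_i\Delta_i\partial_{i,k+1}\Phi\Big)=\sum_iD(\partial_{i,k+1}(\Delta_i\Phi))=cD(\Delta_k\Phi). \]
So $\omega_{k-1}D=0$, and eventually $D=0$, a contradiction.
\end{proof}

\begin{prop}\label{P:inner}
One has $S(X)\subset L^2(X)$, and for $\Phi_1,\Phi_2\in\Omega$,
\begin{equation}\label{E:inner} (c_{\Phi_1,\Phi_2})_N(g)=\cL_\Omega(g\Phi_1,\Phi_2)=\langle q(g\Phi_1),q(\Phi_2)\rangle_X. \end{equation}
\end{prop}

\begin{proof}
The first equality is Lemma \ref{L:reg}(i). For the second we may take $g=1$. If $\Phi_1,\Phi_2\in\Omega^\circ$, Fourier inversion on $\Sym$ gives
\[ \int_\Sym\langle\n(b)\m(z)\Phi_1,\Phi_2\rangle\psi(-b_{nn})\,db=\int_{\widetilde X}\Phi_1(xz)\overline{\Phi_2(x)}\,dx. \]
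Integrating against $\psi_Z(z)^{-1}$ gives the formula. By equivariance it holds on $\Omega^\circ+\Omega(N,\psi_N)$. If a sequence $\Phi^{(j)}$ in this subspace tends to $\Phi$, then $q(\Phi^{(j)})$ is Cauchy in $L^2(X)$, as $\cL_\Omega$ is continuous. It also tends to $q(\Phi)$ pointwise. So Lemma \ref{L:supp} gives the general case.
\end{proof}

\subsection{\bf Spectral decomposition of $L^2(X)$}

\begin{prop}\label{P:L2}
The formula $\alpha_{\theta(\sigma)}(q(\Phi))=(\ell_\sigma\otimes1)\theta_\sigma(\Phi)$ defines an equivariant map $S(X)\to\theta(\sigma)$. For $\phi_i=q(\Phi_i)$ one has
\begin{align}
\langle\alpha_{\theta(\sigma)}(\phi_1),\alpha_{\theta(\sigma)}(\phi_2)\rangle&=\cB_\sigma((c_{\Phi_1,\Phi_2})_N),\label{E:J}\\
\langle\phi_1,\phi_2\rangle_X&=\int\langle\alpha_{\theta(\sigma)}(\phi_1),\alpha_{\theta(\sigma)}(\phi_2)\rangle\,d\mu(\sigma).\label{E:PlX}
\end{align}
\end{prop}

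\begin{proof}
Put $c=c_{\Phi_1,\Phi_2}$. By Proposition \ref{P:theta} and \eqref{E:Bc}, the inner product of the two vectors $(\ell_\sigma\otimes1)\theta_\sigma(\Phi_i)$ is
\[ \sum_{v,v'}\ell_\sigma(v)\overline{\ell_\sigma(v')}\,\overline{\langle\sigma(\bar c)v,v'\rangle}=\sum_v\ell_\sigma(v)\overline{\ell_\sigma(\sigma(\bar c)v)}=\cB_\sigma(c_N). \]
The sums converge absolutely because the $\theta_\sigma(\Phi_i)$ are smooth vectors. By \eqref{E:inner}, this expression vanishes if $q(\Phi_2)=0$. Taking $\Phi_1=\Phi_2$, we see that $\alpha_{\theta(\sigma)}$ is well defined, and \eqref{E:J} follows. Finally, \eqref{E:PlX} comes from \eqref{E:inner} and Lemma \ref{L:reg}(ii), applied to the decomposition in Proposition \ref{P:theta}.
\end{proof}

As in Bernstein's theory \cite{B}, there is a unique continuous $(H,\chi)$-equivariant functional $\ell_{\theta(\sigma)}$ on the smooth vectors of $\theta(\sigma)$ such that
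\begin{equation}\label{E:adj} \langle\alpha_{\theta(\sigma)}(\phi),y\rangle=\int_X\phi(h)\overline{\ell_{\theta(\sigma)}(hy)}\,dh\qquad(\phi\in C_c^\infty(X)). \end{equation}
The relative character of $X$ attached to the Plancherel formula \eqref{E:PlX} is
\[ \cB_{\theta(\sigma)}(\phi)=\ell_{\theta(\sigma)}(\alpha_{\theta(\sigma)}(\phi))\qquad(\phi\in S(X)). \]
It is zero if $\theta(\sigma)=0$. For $n=1$ it is the relative character of \cite{GW}.

\section{\bf Transfer of Test Functions}

\subsection{\bf The correspondence}
Put $\cS=p(\Omega)\subset C^\infty(N,\psi_N\backslash G)$. We extend the definition of Gan and Wan.

\begin{defn}
Functions $f\in\cS$ and $\phi\in S(X)$ \emph{correspond} if $f=p(\Phi)$ and $\phi=q(\Phi)$ for some $\Phi\in\Omega$.
\end{defn}

Define a function on $N\backslash G/K$ by
\[ M(\m(t))=|t_1|^{d/2}(1+|t_1|)^{-d}\prod_{j\ge2}(|t_j|+|t_j|^{-1})^{-d}. \]

\begin{lem}\label{L:bound}
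There is a continuous seminorm $C$ on $\Omega$ such that $|p(\Phi)|\le C(\Phi)M$.
\end{lem}

\begin{proof}
The $j$-th entry of $\bv zt$ is $t_j\bv_j+\sum_{i<j}z_{ij}t_j\bv_i$. Taking the $z_{ij}t_j$ as variables of integration, we get
\begin{equation}\label{E:ft} p(\Phi)(\m(t)k)=\epsilon(t)\prod_j|t_j|^{d/2-j+1}\cdot\varphi_k(t_1,\dots,t_n,t_2^{-1},\dots,t_n^{-1}). \end{equation}
Here $\varphi_k\in S(F^{2n-1})$ is obtained from $k\Phi$ by restriction and partial Fourier transform. The bound follows.
\end{proof}

For $\eta\in C_c^\infty(\OO(V))$, put $\eta\Phi=\int\eta(h)h\Phi\,dh$ and $\phi_\eta(h)=\int_H\overline{\eta(h_0h)}\chi(h_0)^{-1}dh_0$, so that $\phi_\eta\in C_c^\infty(X)$. For any continuous $(H,\chi)$-equivariant functional $D$ on $\Omega$, unfolding gives
\begin{equation}\label{E:unfold} \int_XD(h\Phi)\overline{\phi_\eta(h)}\,dh=D(\eta\Phi). \end{equation}
Every element of $\Omega$ is a finite sum of vectors $\eta\Phi$. This is clear for $p$-adic $F$, and is the Dixmier--Malliavin theorem \cite{DM} otherwise.

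\begin{lem}\label{L:key}
If $q(\Phi_2)=\phi_\eta$, then $p(\eta\Phi)=(c_{\Phi,\Phi_2})_N$. In particular, every $f\in\cS$ has the form $c_N$ with $c\in\cC(G)$.
\end{lem}

\begin{proof}
Combine \eqref{E:inner} with \eqref{E:unfold} for $D=\Lambda\circ g$.
\end{proof}

\subsection{\bf Coinvariants}

\begin{thm}\label{T:iso}
Let $F$ be $p$-adic. The maps $p$ and $q$ induce isomorphisms
\[ \Omega_{H,\chi}\cong\cS\qquad\text{and}\qquad\Omega_{N,\psi_N}\cong S(X). \]
Consequently the correspondence induces an isomorphism $t_\psi:S(X)_{H,\chi}\cong\cS_{N,\psi_N}$.
\end{thm}

\begin{proof}
If $q(\Phi)=0$, then $e_\psi\Phi=0$ for large $N_1$, by \eqref{E:inner} and Lemma \ref{L:reg}(iii). Hence $\Phi\in\Omega(N,\psi_N)$. This is the second isomorphism, which is a case of \cite{GZ}.

Suppose now that $p(\Phi)=0$. Choose $\eta$ with $\eta\Phi=\Phi$, and $\Phi_2$ with $q(\Phi_2)=\phi_\eta$. Put $c=c_{\Phi,\Phi_2}$. By Lemma \ref{L:key} we have $c_N=0$. By \eqref{E:left} and Lemma \ref{L:reg}(iii), we get $e_\psi\bar c=0$ in the left regular representation, for large $N_1$. This says that
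\[ c_{\Phi,e_\psi\Phi_2}=0. \]
Let $D\in\Hom_H(\Omega,\chi)$. The form
\[ (\Phi',\Phi'')\mapsto\int_XD(h\Phi')\overline{q(\Phi'')(h)}\,dh \]
is $\OO(V)$-invariant. By Proposition \ref{P:Rallis} it vanishes on $(\Phi,e_\psi\Phi_2)$. But $q(e_\psi\Phi_2)=\phi_\eta$, so its value there is $D(\Phi)$, by \eqref{E:unfold}. Thus every such $D$ kills $\Phi$, which means that $\Phi\in\Omega(H,\chi)$.

Both sides of $t_\psi$ are now identified with the coinvariants of $\Omega$ under $N\times H$.
\end{proof}

\subsection{\bf Fundamental lemma}
Suppose that $F$ is $p$-adic with $p$ odd and that $\psi$ is unramified. Suppose also that the $\bv_i$ lie in a self-dual lattice $L\subset V$ and are independent modulo the maximal ideal. Let $K'$ be the stabilizer of $L$, and put $\Phi_0=1_{L^n}$. The basic functions are $\phi_0=q(\Phi_0)$ and $f_0=p(\Phi_0)$. By \eqref{E:ft}, the value $f_0(\m(t))$ is $\epsilon(t)|t_1|^{d/2}$ if $|t_1|\le1=|t_2|=\dots=|t_n|$, and is $0$ otherwise.

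By Howe's theorem \cite[Ch.~5]{MVW}, for each $\eta$ in the Hecke algebra of $(\OO(V),K')$ there is $\eta^*$ in the spherical Hecke algebra of $G$ with $\eta\Phi_0=\eta^*\Phi_0$. For $d$ even, one can take $\eta\mapsto\eta^*$ to be Rallis' homomorphism \cite{R1}. Hence, exactly as in \cite[\S8.2]{GW}, the functions $\eta^*f_0$ and $\eta\phi_0$ correspond.

\section{\bf Relative Character Identities}

We can now prove the extension of \cite[Thm.~9.1]{GW} to every rank, together with its converse.

\begin{thm}\label{T:main}
Let $n\ge1$ and $d\ge2n+1$, and let $f\in\cS$ and $\phi\in S(X)$.
\begin{itemize}
\item[(i)] If $f$ and $\phi$ correspond, then for every irreducible tempered representation $\sigma$ of $G$,
\begin{equation}\label{E:main} \cB_\sigma(f)=\cB_{\theta(\sigma)}(\phi). \end{equation}
\item[(ii)] Conversely, if $F$ is $p$-adic and \eqref{E:main} holds for almost all $\sigma$, then $f$ and $\phi$ correspond.
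\end{itemize}
\end{thm}

\subsection{\bf Proof of Theorem \ref{T:main}}
For (i), it suffices to treat $f=p(\eta\Phi)$ and $\phi=q(\eta\Phi)$. Choose $\Phi_2$ with $q(\Phi_2)=\phi_\eta$. Then
\begin{align*}
\cB_\sigma(f)&=\cB_\sigma((c_{\Phi,\Phi_2})_N)&&\text{by Lemma \ref{L:key}}\\
&=\langle\alpha_{\theta(\sigma)}(q(\Phi)),\alpha_{\theta(\sigma)}(\phi_\eta)\rangle&&\text{by \eqref{E:J}}\\
&=\int_X\cB_{\theta(\sigma)}(q(h\Phi))\overline{\phi_\eta(h)}\,dh&&\text{by \eqref{E:adj}}\\
&=\cB_{\theta(\sigma)}(\phi)&&\text{by \eqref{E:unfold}.}
\end{align*}

For (ii), write $\phi=q(\Phi)$ and $f-p(\Phi)=p(\Phi_1)$. By (i), we have $\cB_\sigma(p(\Phi_1))=0$ for almost all $\sigma$. By Lemma \ref{L:key} and Proposition \ref{P:WP}, it follows that $p(e_\psi\Phi_1)=e_\psi p(\Phi_1)=0$ for large $N_1$. On the other hand, $q(e_\psi\Phi_1)=q(\Phi_1)$. So the vector $\Phi+\Phi_1-e_\psi\Phi_1$ is sent to $f$ by $p$ and to $\phi$ by $q$. \qed

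\subsection{\bf Nontempered representations}
Let $F$ be $p$-adic and let $\pi$ be any irreducible smooth representation of $\OO(V)$. A relative character of $\pi$ on $X$ is a composite $\ell\circ\alpha$, with $\alpha\in\Hom_{\OO(V)}(S(X),\pi)$ and $\ell\in\Hom_H(\pi,\chi)$. Let $\vartheta:\Omega\to\Theta(\pi)\boxtimes\pi$ be the maximal $\pi$-isotypic quotient.

\begin{cor}\label{C:all}
There are unique $\ell'\in\Hom_N(\Theta(\pi),\psi_N)$ and $\alpha'\in\Hom_G(\cS,\Theta(\pi))$ such that
\[ \alpha\circ q=(\ell'\otimes1)\circ\vartheta\qquad\text{and}\qquad\alpha'\circ p=(1\otimes\ell)\circ\vartheta. \]
For corresponding $f$ and $\phi$, one has $\ell'(\alpha'(f))=\ell(\alpha(\phi))$.
\end{cor}

\begin{proof}
The functional $\ell'$ is given by the universal property of $\vartheta$. The map $(1\otimes\ell)\circ\vartheta$ factors through $\Omega_{H,\chi}$, which is $\cS$ by Theorem \ref{T:iso}; this gives $\alpha'$. Both sides of the identity equal $(\ell'\otimes\ell)(\vartheta(\Phi))$.
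\end{proof}

\section{\bf Transfer in Geometric Terms}

\subsection{\bf Orbital integrals}
Put $\kappa=d-2n-1\ge0$. For $f\in\cS$ and $t\in T$, set
\[ O(f,t)=\int_Nf(g_tu)\psi_N(u)^{-1}du,\qquad \cI(f)(t)=\gamma(t)^{-1}\prod_i|t_i|^{i-1-d/2}\cdot O(f,t). \]
The function $M\delta^{-1/2}$ decays exponentially in $(\log|t_i|)_i$. So these integrals converge absolutely and locally uniformly, by Lemma \ref{L:bound} and Harish-Chandra's estimate (\cite[Lemme II.4.2]{W}, \cite[Thm.~4.5.4]{Wa}).

On the other side, define a surjective linear map $\pr:V^n\to M_n(F)$ by $\pr(x)=((\bv_i,x_j))_{i,j}$. Call $a=\mathrm{diag}(a_1,\dots,a_n)$ \emph{regular} if $a_1\cdots a_{n-1}\neq0$ and $a_n\ne\pm2$. The set $\tp ZaZ$ is then closed in $M_n(F)$. Let $\widetilde X_a$ be the set of $x\in\widetilde X$ with
\[ \pr(x)=\tp z_1(x)\,a\,z_2(x)\qquad\text{for some (unique) }z_1(x),z_2(x)\in Z. \]
If $Q(x)=E$ and $\pr(x)\in\tp ZaZ$, the Gram matrix of $(\bv,x)$ has determinant $\pm(4-a_n^2)\prod_{i<n}a_i^2\neq0$. This has three consequences. The map $(Q,\pr):V^n\to\Sym\times M_n(F)$ is submersive at $x$. The set $\widetilde X_a$ is a closed smooth subvariety of $V^n$. And by Witt's theorem, $X_a=\widetilde X_a/Z$ is either empty or a single $H$-orbit.

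Write the measure on $X$ as $d_ax\,da$, where $da$ is the additive measure on $F^n$. The normalized $(H,\chi)$-orbital integral of $\phi\in S(X)$ is
\[ \cI(\phi)(a)=\prod_i|a_i|^{i-n}\int_{X_a}\phi(x)\psi_Z(z_1(x))\psi_Z(z_2(x))^{-1}d_ax. \]
For $\phi=q(\Phi)$, this is the same integral with $\Phi$ in place of $\phi$ and $\widetilde X_a$ in place of $X_a$. So it converges absolutely and is continuous in $\Phi$.

Finally, let $\mathcal F_i$ be the Fourier transform with kernel $\psi(a_it_i)$ in the $i$-th variable. Let $\mathcal M_i$ be multiplication by $\psi(1/(y_iy_{i+1}))$, where $y_1,\dots,y_n$ are the coordinates on $F^n$. Then
\[ \cJ=\mathcal F_1\mathcal M_1\mathcal F_2\mathcal M_2\cdots\mathcal M_{n-1}\mathcal F_n \]
is a unitary operator on $L^2(F^n)$. It is the transform displayed in the introduction.

\begin{thm}\label{T:geom}
If $f$ and $\phi$ correspond, then $\cI(f)$ and $\cI(\phi)$ lie in $L^2(F^n)$, and
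\[ \cI(f)=\cJ\,\cI(\phi). \]
Moreover, for every $f\in\cS$,
\begin{equation}\label{E:LTF} \int_{F^n}|\cI(f)(t)|^2|\det t|^\kappa\,dt=\int|\cB_\sigma(f)|^2\,d\mu(\sigma). \end{equation}
\end{thm}

For $n=1$, the first formula is that of \cite[Prop.~11.1]{GW}. For linear $G$, formula \eqref{E:LTF} is a case of the local Kuznetsov formula of \cite{BP2}.

The idea is to apply Jacquet's inversion formula to the pushforward of $\Phi|_{\widetilde X}$ under $\pr$. This pushforward is singular, so we approximate it by Schwartz functions. A weighted $L^2$ estimate allows us to pass to the limit.

\subsection{\bf Jacquet's formula}
For $\varphi\in S(M_n(F))$, put $\widehat\varphi(B)=\int\varphi(A)\psi(\tr\tp BA)\,dA$, and
\begin{align*}
\Kl(\varphi)(a)&=\prod_i|a_i|^{n-i}\int_{Z\times Z}\varphi(\tp z_1az_2)\psi_Z(z_1)\psi_Z(z_2)^{-1}dz_1dz_2,\\
\Kl^*(\widehat\varphi)(t)&=\prod_i|t_i|^{i-1}\int_{Z\times Z}\widehat\varphi(z_1t\,\tp z_2)\psi_Z(z_1)^{-1}\psi_Z(z_2)\,dz_1dz_2.
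\end{align*}
The following is Jacquet's formula \cite{J}. We include a proof to fix the normalizations and to get the $L^2$ statement.

\begin{lem}\label{L:Jac}
If $\Kl^*(\widehat\varphi)\in L^2(F^n)$, then $\Kl(\varphi)\in L^2(F^n)$ and $\Kl^*(\widehat\varphi)=\cJ\,\Kl(\varphi)$.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge 2$, fix $t_n\neq0$ and define $\varphi_1\in S(M_{n-1}(F))$ by
\[ \widehat\varphi_1(B')=|t_n|^{n-1}\int\widehat\varphi\begin{pmatrix}B'+t_n\xi\,\tp\zeta&t_n\xi\\t_n\tp\zeta&t_n\end{pmatrix}\psi(\zeta_{n-1}-\xi_{n-1})\,d\xi\,d\zeta, \]
with $\xi,\zeta\in F^{n-1}$. Then $\Kl^*(\widehat\varphi)(t',t_n)=\Kl^*(\widehat\varphi_1)(t')$. Let $\mathbf e$ be the last basis vector of $F^{n-1}$. Fourier inversion in $B'$, and then in $\xi$, gives for invertible $A'$
\[ \varphi_1(A')=\int\varphi\begin{pmatrix}A'&\mathbf e/t_n-A'\zeta\\\tp r&s\end{pmatrix}\psi(t_n\tp\zeta r+t_ns+\zeta_{n-1})\,ds\,dr\,d\zeta. \]
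Substitute $\zeta=A'^{-1}\mathbf e/t_n-y$, $r=\tp A'x$ and $s=a_n+\tp xA'y$. Then
\[ \varphi_1(A')=|\det A'|\,\psi\Big(\frac{\tp\,\mathbf eA'^{-1}\mathbf e}{t_n}\Big)\int\varphi\begin{pmatrix}A'&A'y\\\tp xA'&a_n+\tp xA'y\end{pmatrix}\psi(x_{n-1}-y_{n-1}+a_nt_n)\,dx\,dy\,da_n. \]
If $A'=\tp z_1'a'z_2'$, then $\tp\,\mathbf eA'^{-1}\mathbf e=1/a_{n-1}$. Integrating over $z_1'$ and $z_2'$, we obtain
\[ \Kl(\varphi_1)(a')=\psi\Big(\frac1{a_{n-1}t_n}\Big)\int_F\Kl(\varphi)(a',a_n)\psi(a_nt_n)\,da_n. \]
Here the integrand is a Schwartz function of $a_n$. Iterating gives the formula as an iterated integral. Each step preserves the $L^2$ norm, whether finite or not, by the theorems of Plancherel and Tonelli. This proves the lemma.
\end{proof}

\subsection{\bf A weighted estimate}
For $j\in\{0,\kappa\}$, let $\|\cdot\|_j$ be the $L^2$ norm on $T$ for the measure $|\det t|^{-j}\delta(t)^{-1}d^\times t$. Since $2i-1-d+2(n-i+1)=-\kappa$, we have
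\begin{equation}\label{E:norms} \|O(f)\|_\kappa^2=\int|\cI(f)|^2dt,\qquad\|O(f)\|_0^2=\int|\cI(f)|^2|\det t|^\kappa dt. \end{equation}
For a function $\varphi$ on the big cell, set
\[ [\varphi]_j^2=\int_{N/N'}\Big\|\,t\mapsto\int_{N'}|\varphi(g_tuu')|\,du'\Big\|_j^2\,du. \]
Let $R$ denote right translation.

\begin{lem}\label{L:est}
(i) One has $[M]_j<\infty$.

(ii) Let $\varphi$ be a smooth function on the big cell, genuine if $d$ is odd. Suppose that each of its right derivatives along $T$ is $O(M)$. In the $p$-adic case, suppose that $\varphi$ is $O(M)$ and right invariant under a fixed compact open subgroup $T_0$ of the torus. Then
\[ \|O(\varphi)\|_j\le C\sum_D[R(D)\varphi]_j. \]
Here $D$ runs over a fixed finite set of invariant differential operators on $T$ (only $D=1$ in the $p$-adic case), and $C$ is independent of $\varphi$.
\end{lem}

\begin{proof}
(i) Put $\mathrm{ht}(u\m(t)k)=|\det t|$. Then $\mathrm{ht}(g)^{-1}$ is the norm of the wedge of the last $n$ rows of $g$. For $g=wu$ this wedge has a coordinate $\pm1$. Hence $\mathrm{ht}(g_tu)\le|\det t|$. So the function $M_1=M\cdot\mathrm{ht}^{-j/2}$ satisfies
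\[ |\det t|^{-j/2}M(g_tu)\le M_1(g_tu). \]
Moreover $M_1$ is $K$-invariant, and it lies in $L^2(N\backslash G)$ because $d-j-2n\ge1$. This representation is tempered. Expanding the square and using \cite{CHH} and \eqref{E:Xi}, we get
\[ [M]_j^2\le\int_{N'}\langle R(u')M_1,M_1\rangle\,du'\le\|M_1\|^2\int_{N'}\Xi(u')\,du'<\infty. \]

(ii) Put $O_\xi(\varphi,t)=\int_N\varphi(g_tu)\psi_\xi(u)^{-1}du$. Plancherel's theorem on $N/N'$ gives $\int\|O_\xi(\varphi)\|_j^2\,d\xi\le[\varphi]_j^2$. A change of variables gives
\begin{equation}\label{E:shift} |O(R(\m(s))\varphi,t)|=\delta(s)\,|O_{\xi(s)}(\varphi,ts^{-1})|. \end{equation}
As $s\mapsto\xi(s)$ is a local isomorphism, for a small neighbourhood $T_0$ of $1$ we obtain
\[ \int_{T_0}\|O(R(\m(s))\varphi)\|_j^2\,ds\le C[\varphi]_j^2. \]
This is the assertion in the $p$-adic case. In the archimedean case, apply this inequality to each $R(D)\varphi$. Then use Sobolev's inequality on $T_0$ for the smooth function $s\mapsto O(R(\m(s))\varphi,t)$, with $t$ fixed.
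\end{proof}

\subsection{\bf Proof of Theorem \ref{T:geom}}
Let $f=p(\Phi)$ and $\phi=q(\Phi)$. By Lemmas \ref{L:bound} and \ref{L:est}, the function $O(f)$ has finite norm $\|\cdot\|_j$ for $j=0$ and $j=\kappa$. In these norms it depends continuously on $\Phi$.

We first prove \eqref{E:LTF}. Compute the function $P_{f,f}$ of \S2.2 on the big cell. Since $[f]_0<\infty$, the theorems of Fubini and Plancherel give
\[ d\nu_{f,f}(\xi)=\|O_\xi(f)\|_0^2\,d\xi. \]
By \eqref{E:shift} and the continuity in $\Phi$, this density is continuous near $\xi=\mathbf 1$. Hence $\cL(f,f)=\|O(f)\|_0^2$. Now \eqref{E:LTF} follows from \eqref{E:spec} and \eqref{E:norms}.

We turn to the transfer formula. As functions of $\Phi$, the function $\cI(f)$ is continuous in $L^2(F^n)$, and $\cI(\phi)$ is continuous pointwise on the regular set. Since $\cJ$ is unitary, we may therefore assume that $\Phi$ has compact support.

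Choose $\rho\in S(\Sym)$ with $\rho(0)=1$ and with compactly supported Fourier transform. If $F$ is $p$-adic, take the characteristic function of the integral matrices. For $\lambda\in F^\times$, put
\[ \Phi_\lambda=\int_\Sym\rho(\lambda b)\psi(-b_{nn})\,\n(b)\Phi\,db,\qquad\text{so that}\qquad\Phi_\lambda(x)=\rho_\lambda(Q(x)-E)\Phi(x). \]
Here $\rho_\lambda(Y)=\int\rho(\lambda b)\psi(\tr bY)\,db$ is an approximate identity as $\lambda\to0$. Let $\varphi_\lambda=\pr_*\Phi_\lambda\in S(M_n(F))$ be the integral of $\Phi_\lambda$ along the fibres of $\pr$. Then $\widehat\Phi_\lambda(\bv B)=\widehat\varphi_\lambda(B)$. We compute the limits of $\Kl^*(\widehat\varphi_\lambda)$ and $\Kl(\varphi_\lambda)$ as $\lambda\to0$.

\vskip5pt
\emph{The Whittaker side.} Define $f_\lambda$ on the big cell by multiplying $f(u_1g_t\m(z)\n(b))$ by $\rho(\lambda b)$. The formulas for the Weil representation give
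\begin{align*}
O(f_\lambda,t)&=\int_Zp(\Phi_\lambda)(g_t\m(z_2))\psi_Z(z_2)^{-1}dz_2\\
&=\gamma(t)|\det t|^{d/2}\int_{Z\times Z}\widehat\Phi_\lambda(\bv z_1t\,\tp z_2^{-1})\psi_Z(z_1)^{-1}\psi_Z(z_2)^{-1}dz_1dz_2.
\end{align*}
In other words, $\cI(f_\lambda)=\Kl^*(\widehat\varphi_\lambda)$.

Right translation by $\m(s)$ replaces $b$ by $s^{-1}bs^{-1}$. So in the $p$-adic case, all the $f_\lambda$ are invariant under one subgroup $T_0$. In the archimedean case, the derivatives of $\rho(\lambda b)$ along $T$ are bounded uniformly in $\lambda$. In both cases each $R(D)(f-f_\lambda)$ is $O(M)$ uniformly in $\lambda$, and tends to $0$ pointwise. By Lemma \ref{L:est}(i) and dominated convergence, $[R(D)(f-f_\lambda)]_\kappa\to0$. By Lemma \ref{L:est}(ii) and \eqref{E:norms},
\[ \Kl^*(\widehat\varphi_\lambda)\longrightarrow\cI(f)\quad\text{in }L^2(F^n). \]
By Lemma \ref{L:Jac}, it follows that $\Kl(\varphi_\lambda)\to\cJ^{-1}\cI(f)$ in $L^2(F^n)$.

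\vskip5pt
\emph{The side of $X$.} Fix a regular $a$. The critical values of $(Q,\pr)$ on $\mathrm{supp}\,\Phi$ form a compact set, which does not meet the closed set $\{E\}\times\tp ZaZ$. Away from these critical values, the pushforward of $\Phi\,dx$ has a smooth density $\Psi(Y,A)$ with bounded support. So for small $\lambda$,
\[ \Kl(\varphi_\lambda)(a)=\int_\Sym\Kl(\Psi(Y,\cdot))(a)\,\rho_\lambda(Y-E)\,dY, \]
and this tends to $\Kl(\Psi(E,\cdot))(a)$. On $A=\tp z_1az_2$ one has $dA=\prod|a_i|^{2(n-i)}dz_1\,da\,dz_2$. Hence $\Kl(\Psi(E,\cdot))(a)=\cI(\phi)(a)$.

\vskip5pt
The regular set has full measure, so the two limits agree almost everywhere. Thus $\cI(\phi)=\cJ^{-1}\cI(f)$. \qed

\subsection{\bf Some consequences}
We can now compare the three notions of transfer.

\begin{thm}\label{T:equiv}
Let $n\ge1$ and $d\ge2n+1$. For $f\in\cS$ and $\phi\in S(X)$, consider the conditions:
\begin{itemize}
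\item[(a)] $f$ and $\phi$ correspond;
\item[(b)] $\cB_\sigma(f)=\cB_{\theta(\sigma)}(\phi)$ for all irreducible tempered $\sigma$;
\item[(c)] $\cI(f)=\cJ\,\cI(\phi)$.
\end{itemize}
Over every local field of characteristic $0$, one has \textup{(a)} $\Rightarrow$ \textup{(b)} $\Leftrightarrow$ \textup{(c)}, and $\cJ$ maps $\cI(S(X))$ bijectively onto $\cI(\cS)$. If $F$ is $p$-adic, the three conditions are equivalent.
\end{thm}

\begin{proof}
The relations between (a) and (b) are Theorem \ref{T:main}. Write $\phi=q(\Phi)$ and $f_1=f-p(\Phi)$. By Theorem \ref{T:main}(i), condition (b) says that $\cB_\sigma(f_1)=0$ for all $\sigma$. By Theorem \ref{T:geom}, condition (c) says that $\cI(f_1)=0$. These are equivalent by \eqref{E:LTF} and Proposition \ref{P:WP}. The bijectivity follows from Theorem \ref{T:geom}, since $p$ and $q$ are surjective and $\cJ$ is injective.
\end{proof}

\begin{cor}\label{C:dense}
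Let $F$ be $p$-adic and $\phi\in C_c^\infty(X)$. The following are equivalent:
\begin{itemize}
\item[(i)] all regular orbital integrals of $\phi$ vanish;
\item[(ii)] $\cB_{\theta(\sigma)}(\phi)=0$ for all tempered $\sigma$;
\item[(iii)] every $(H,\chi)$-equivariant distribution on $X$ kills $\phi$.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (iii) implies (i) and (ii). By Theorem \ref{T:equiv} with $f=0$, each of (i) and (ii) gives $\phi=q(\Phi)$ for some $\Phi$ with $p(\Phi)=0$. By Theorem \ref{T:iso} we have $\Phi\in\Omega(H,\chi)$, whence (iii).
\end{proof}

\subsection{\bf End remarks}
For archimedean $F$, we have not proved that (b) implies (a), nor the analogues of Theorem \ref{T:iso} and Corollary \ref{C:dense}. Our proofs of these use the idempotent $e_\psi$, for which we know no archimedean substitute. In that case our bijection is one between spaces of regular orbital integrals, which is the sense in which the rank one theorem of \cite{S2} is stated. Unlike \cite{S2}, we have not described these spaces by their germs at the singular orbits. We have also not considered the global comparison of trace formulae, which calls for a Poisson summation formula for $\cJ$ on these spaces.

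\end{document}
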